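\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\stem}{stem}
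\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{A model with no fin-intersecting MAD families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of fin-intersecting \textsf{MAD} families. These were
introduced by Corral and Rodrigues as a source of Isbell-Mr\'owka spaces with
pseudocompact hyperspace, and it was left open whether they exist in
\textsf{ZFC}. We prove that their existence is independent of \textsf{ZFC}.
In fact, it is consistent with $\add(\M)=\cc$ that no almost disjoint family of
size $\cc$ is fin-intersecting. In our model there are \textsf{MAD} families
with pseudocompact hyperspace, but each of these hyperspaces has a sequence of
isolated points with no convergent subsequence.
\end{abstract}

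\maketitle

\section{Introduction and preliminaries}

In \cite{CRfin} Corral and Rodrigues isolated a combinatorial property of almost
disjoint families that is closely tied to the pseudocompactness of hyperspaces.
We begin with its definition. An infinite family $\A\subseteq[\omega]^{\omega}$
is \emph{almost disjoint} (\textsf{AD}) if distinct members of $\A$ have finite
intersection, and it is a \emph{\textsf{MAD} family} if it is maximal with this
property. A \emph{fin sequence} is a sequence
$C=\langle C_n\mid n\in\omega\rangle$ of pairwise disjoint non-empty finite
subsets of $\omega$, and the \emph{trace} of $a\subseteq\omega$ on $C$ is
\[
\pi_C(a)=\{n\in\omega\mid C_n\cap a\neq\emptyset\}.
\]

\begin{definition}[\cite{CRfin}]
An \textsf{AD} family $\A$ is \emph{fin-intersecting} if for every fin sequence
$C$ there is $I\in[\omega]^{\omega}$ such that the infinite members of
$\{\pi_C(a)\cap I\mid a\in\A\}$ form a centered family (that is, any finitely
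many of them have infinite intersection).
\end{definition}

The motivation is topological. The Isbell-Mr\'owka space $\Psi(\A)$ has
$\omega\cup\A$ as its underlying set, the points of $\omega$ are isolated, and
the sets $\{a\}\cup(a\setminus n)$ form a neighborhood base at $a\in\A$. It is
pseudocompact exactly when $\A$ is \textsf{MAD}. By $\exp(\Psi(\A))$ we mean the
space of its non-empty closed subsets with the Vietoris topology, and a
\textsf{MAD} family is called \emph{pseudocompact} if this hyperspace is
pseudocompact. Questions of Ginsburg \cite{Ginsburg} led to the following problem
from \cite{HHM}:

\begin{problem}[Hru\v{s}\'ak, Hern\'andez-Hern\'andez, Mart\'{\i}nez-Ruiz]
\label{pseudoproblem}
Is there a pseudocompact \textsf{MAD} family in \textsf{ZFC}?
\end{problem}

Every \textsf{MAD} family is pseudocompact if $\mathfrak{p}=\cc$ (see \cite{HHM},
and \cite{GHRTT} for the optimal hypothesis). Pseudocompact \textsf{MAD} families
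also exist under $\Diamond(\bb)$ and under $\mathfrak{ap}=\cc$ by \cite{CRnew},
and Rodrigues and Ynone \cite{RY} recently constructed them from $\bb=\cc$.

It was shown in \cite{CRfin} that every fin-intersecting \textsf{MAD} family is
pseudocompact. It was also shown there that fin-intersecting \textsf{MAD}
families exist if $\mathfrak{p}=\cc$, if $\mathfrak{a}<\sss$, and after adding
any number of Cohen or random reals to a model of \textsf{CH}. A positive answer
to the next problem would therefore solve Problem~\ref{pseudoproblem}:

\begin{problem}[Corral, Rodrigues]\label{finproblem}
Is there a fin-intersecting \textsf{MAD} family in \textsf{ZFC}?
\end{problem}

In this article we answer Problem~\ref{finproblem} in the negative, without using
large cardinals. We will build a ccc extension in which $\add(\M)=\cc$ and no
\textsf{AD} family of size $\cc$ is fin-intersecting (Theorem~\ref{main}). In
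particular, the theorem of Rodrigues and Ynone does not extend to
fin-intersecting families, and the existence of a pseudocompact \textsf{MAD}
family does not imply the existence of a fin-intersecting one. We do not settle
Problem~\ref{pseudoproblem}.

The obstruction we use is a strong kind of splitting family. A set
$H\subseteq\omega$ \emph{splits} $I$ if both $I\cap H$ and $I\setminus H$ are
infinite.

\begin{definition}
We say that $\HH=\langle H_i\mid i\in\omega_1\rangle$ is a \emph{tail splitting
family} if every infinite subset of $\omega$ is split by $H_i$ for all but
countably many $i$.
\end{definition}

\begin{lemma}\label{obstruction}
Let $\A$ be an \textsf{AD} family, $C$ a fin sequence and $a_j^0,a_j^1\in\A$ for
$j\in\omega_1$. If $\langle\pi_C(a_j^0)\mid j\in\omega_1\rangle$ is tail
splitting and $\pi_C(a_j^1)=^{*}\omega\setminus\pi_C(a_j^0)$ for every $j$, then
$\A$ is not fin-intersecting.
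\end{lemma}

\begin{proof}
Given $I\in[\omega]^{\omega}$, pick $j$ such that $\pi_C(a_j^0)$ splits $I$. The
sets $\pi_C(a_j^0)\cap I$ and $\pi_C(a_j^1)\cap I$ are infinite and their
intersection is finite.
\end{proof}

In Section~\ref{sec:partial} we show that, for any $\omega_1$ disjoint pairs from
an \textsf{AD} family, a fin sequence as in the lemma can be added by a
$\sigma$-centered forcing. The difficulty lies in iterating these forcings, since
one of them may undo the work of another (see the end of
Section~\ref{sec:preserving}). We deal with this in Section~\ref{sec:uniform}. If
the pairs used at a stage have isomorphic names whose supports run cofinally
through that stage, then all the tail splitting families obtained earlier
survive. The model is constructed in Section~\ref{sec:main}.

Several of our tools are borrowed. Laver forcing with the filter of dense open
sets of a countable space was used by Hru\v{s}\'ak and Ramos-Garc\'{\i}a
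\cite{HR} to solve Malykhin's problem. The rank analysis goes back to Baumgartner
and Dordal \cite{BD}, and Proposition~\ref{successor} is modeled on the criterion
of Brendle and Hru\v{s}\'ak \cite{BH} for preserving $\omega$-hitting families.
At limit stages we argue as Brendle, Guzm\'an, Hru\v{s}\'ak and Raghavan
\cite{BGHR} do for tail block-splitting families. Restrictions of iterations of
definable forcings come from Judah and Shelah \cite{JS}, and isomorphism of names
arguments for such restrictions may be found in \cite{Shelah}, \cite{Mejia} and
\cite{FM}. We prove the versions that we need. The cardinal invariants that we
use are defined in \cite{Blass}.

\section{Notation}\label{sec:notation}

We write $\FIN=[\omega]^{<\omega}\setminus\{\emptyset\}$. By $\Seq$ we denote the
set of all finite sequences $u$ of elements of $\FIN$ such that
$\max u(n)<\min u(n+1)$ whenever $n+1<|u|$. The set of finite partial functions
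from $J$ to $2$ is $\Fn(J,2)$. If $f$ is a partial function, $f[X]$ stands for
$f[X\cap\dom(f)]$. If $\F$ is a filter on $\FIN$, then $\F^{+}$ is the family of
subsets of $\FIN$ that intersect every element of $\F$. Its members are called
\emph{positive}.

We write $\PP\lessdot\PP'$ if $\PP$ is a complete suborder of $\PP'$. In this
case every $\PP$-name is also a $\PP'$-name, and an absolute statement about
$\PP$-names is forced by $\PP$ if and only if it is forced by $\PP'$.

All our forcings are ccc. In Sections~\ref{sec:uniform} and~\ref{sec:main}, a
\emph{$\PP$-name} for a subset of $H(\aleph_0)$ is always a countable set
$\dot x\subseteq H(\aleph_0)\times\PP$, whose value under a generic filter $G$ is
$\{v\mid\exists p\in G\,((v,p)\in\dot x)\}$. This applies to subsets of $\omega$,
to subtrees of $\Seq$ and to partial functions from $\FIN$ to $\omega$.

\section{The partial order}\label{sec:partial}

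\begin{definition}
A \emph{system of pairs} is a sequence
$\bar a=\langle a_j^e\mid j\in J,\ e\in2\rangle$ of infinite subsets of $\omega$,
where $J=\omega_1$ or $J=\emptyset$, such that $a_j^e\cap a_{j'}^{e'}$ is finite
whenever $(j,e)\neq(j',e')$.
\begin{enumerate}
\item For $\sigma\in\Fn(J,2)$ and $k\in\omega$, let $R(\sigma,k)$ be the set of
all $t\in\FIN$ such that $\min t\geq k$ and, for every $j\in\dom(\sigma)$,
\[
t\cap a_j^{\sigma(j)}\neq\emptyset\qquad\text{and}\qquad
t\cap a_j^{1-\sigma(j)}=\emptyset.
\]
\item $\F(\bar a)$ is the family of all $X\subseteq\FIN$ such that for every
$\sigma\in\Fn(J,2)$ there are $\tau\in\Fn(J,2)$ extending $\sigma$ and
$k\in\omega$ with $R(\tau,k)\subseteq X$.
\end{enumerate}
\end{definition}

For the rest of the section we fix $\bar a$ and write $\F=\F(\bar a)$. The sets
$R(\sigma,k)$ are non-empty. This is clear if $\sigma=\emptyset$. Otherwise, by
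almost disjointness we can pick in each $a_j^{\sigma(j)}$ a point above $k$ that
belongs to none of the sets $a_i^{1-\sigma(i)}$ for $i\in\dom(\sigma)$. Moreover,
$R(\tau,l)\subseteq R(\sigma,k)$ if $\sigma\subseteq\tau$ and $k\leq l$. It
follows that $\F$ is a proper filter.

We say that $Z\subseteq\FIN$ is \emph{dense below} $\sigma$ if
$Z\cap R(\tau,k)\neq\emptyset$ for all $\tau\supseteq\sigma$ and $k\in\omega$.
Directly from the definition of $\F$, a set is positive if and only if it is
dense below some $\sigma$.

\begin{definition}
The forcing $\LL(\bar a)$ consists of all trees $T\subseteq\Seq$ that have a node
$\stem(T)$ with the following properties:
\begin{enumerate}
\item Every node of $T$ is comparable with $\stem(T)$.
\item If $\stem(T)\subseteq u\in T$, then
$\suc_T(u)=\{t\mid u\conc t\in T\}$ belongs to $\F$.
\end{enumerate}
It is ordered by inclusion.
\end{definition}

If $\stem(T)\subseteq u\in T$, then the set $T[u]$ of nodes of $T$ comparable
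with $u$ is a condition with stem $u$. If $\stem(T)\subseteq\stem(S)\in T$, then
$S\cap T$ is a condition. Conversely, any two compatible conditions are related
in this way, in one order or the other. In particular, $\LL(\bar a)$ is
$\sigma$-centered.

The union of the stems in a generic filter is a fin sequence, for which we use
the name $\dot C$.

\begin{lemma}\label{basic}
$\LL(\bar a)$ adds a dominating real, and it forces that
$\pi_{\dot C}(a_j^1)=^{*}\omega\setminus\pi_{\dot C}(a_j^0)$ for every $j\in J$.
\end{lemma}

\begin{proof}
Given $\{X_n\mid n\in\omega\}\subseteq\F$, any condition can be pruned above its
stem so that $\suc(u)\subseteq X_{|u|}$. Hence it is forced that
$\dot C_n\in X_n$ for almost all $n$. Taking $X_n=R(\emptyset,g(n))$ for
$g\in\omega^{\omega}$, we see that $n\mapsto\min\dot C_n$ is dominating. For the
second part, note that the set of $t$ that intersect exactly one of $a_j^0$ and
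$a_j^1$ is in $\F$, since it contains $R(\tau,0)$ whenever $j\in\dom(\tau)$.
\end{proof}

Our next goal is to show that the traces form a tail splitting family. We will
use the following property of the filter:

\begin{lemma}\label{condensation}
Assume $J=\omega_1$. Let $e\in2$, let $\Delta\subseteq\omega_1$ be uncountable
and let $X_j\in\F$ for $j\in\Delta$. Then
\[
E=\{t\mid\text{there are uncountably many }j\in\Delta\text{ with }
t\in X_j\text{ and }t\cap a_j^e\neq\emptyset\}
\]
belongs to $\F$.
\end{lemma}

\begin{proof}
Put $Y_j=\{t\in X_j\mid t\cap a_j^e\neq\emptyset\}$. Each of the countably many
$t\in\FIN\setminus E$ belongs to only countably many $Y_j$, so $Y_j\subseteq E$
for all but countably many $j\in\Delta$. Given $\sigma$, choose such a $j$
outside $\dom(\sigma)$. There are $\tau\supseteq\sigma\cup\{(j,e)\}$ and $k$ such
that $R(\tau,k)\subseteq X_j$. Then $R(\tau,k)\subseteq Y_j\subseteq E$.
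\end{proof}

\begin{proposition}\label{traces}
If $J=\omega_1$, then $\LL(\bar a)$ forces that
$\langle\pi_{\dot C}(a_j^0)\mid j\in\omega_1\rangle$ is tail splitting.
\end{proposition}

\begin{proof}
Assume that $T$ forces that $\dot I$ is an infinite set that uncountably many of
these traces fail to split. By Lemma~\ref{basic}, if $\pi_{\dot C}(a_j^0)$ does
not split $\dot I$, then one of $\pi_{\dot C}(a_j^0)$ and $\pi_{\dot C}(a_j^1)$
is almost disjoint from $\dot I$. By counting, we can then find an uncountable
$\Gamma\subseteq\omega_1$, $e\in2$, $k\in\omega$, $s\in\Seq$ and conditions
$T_j\leq T$ with stem $s$ such that, for every $j\in\Gamma$,
\[
T_j\Vdash\forall n\in\dot I\setminus k\ (\dot C_n\cap a_j^e=\emptyset).
\]
For $u\in\Seq$ extending $s$ and $|s|\leq n<|u|$, define
\[
\Gamma(u)=\{j\in\Gamma\mid u\in T_j\}\qquad\text{and}\qquad
\Gamma(u,n)=\{j\in\Gamma(u)\mid u(n)\cap a_j^e\neq\emptyset\}.
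\]
Call $u$ \emph{wide} if $\Gamma(u)$ and all the sets $\Gamma(u,n)$ are
uncountable. Clearly $s$ is wide, and so is every node lying between $s$ and a
wide node.

We claim that if $u$ is wide, then $\{t\mid u\conc t\text{ is wide}\}\in\F$. We
apply Lemma~\ref{condensation} with $X_j=\suc_{T_j}(u)$. The choice
$\Delta=\Gamma(u)$ gives an element of $\F$ on which $\Gamma(u\conc t,|u|)$, and
hence $\Gamma(u\conc t)$, is uncountable. For $|s|\leq n<|u|$, the choice
$\Delta=\Gamma(u,n)$ gives an element of $\F$ on which $\Gamma(u\conc t,n)$ is
uncountable. Intersecting these finitely many sets proves the claim.

Thus the wide nodes, together with the initial segments of $s$, form a condition
$T^{*}$. Each wide node belongs to some $T_j$, so $T^{*}\leq T$. Find
$S\leq T^{*}$ and $n\geq\max\{k,|s|\}$ such that $S\Vdash n\in\dot I$ and
$u=\stem(S)$ has length greater than $n$. Since $u$ is wide, there is
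$j\in\Gamma(u,n)$. Now $S\cap T_j$ is a condition. It forces that
$n\in\dot I\setminus k$ and that $\dot C_n=u(n)$ intersects $a_j^e$, which
contradicts the choice of $T_j$.
\end{proof}

\begin{center}
$\star\star\star$
\end{center}

\noindent We will also need ranks. Given $D\subseteq\Seq$, we let $\rk_D(u)=0$ if
$u\in D$. For an ordinal $\gamma>0$, we let $\rk_D(u)=\gamma$ if $u$ has not
received a smaller rank and $\{t\mid\rk_D(u\conc t)<\gamma\}$ is positive.

\begin{lemma}\label{rank}
If every condition has an extension whose stem is in $D$, then $\rk_D(u)$ is
defined for every $u\in\Seq$.
\end{lemma}

\begin{proof}
If $v$ has no rank, then the set of $t$ for which $v\conc t$ has a rank is not
positive. Hence the set of $t$ for which $v\conc t$ is an element of $\Seq$
without a rank is in $\F$. So if $u$ had no rank, there would be a condition with
stem $u$ in which no node extending $u$ has a rank. No extension of this
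condition has its stem in $D$.
\end{proof}

Although it has $\omega_1$ real parameters, $\LL(\bar a)$ behaves like a Suslin
ccc forcing in the following sense:

\begin{lemma}\label{absolute}
Let $M\subseteq N$ be transitive models of \textsf{ZFC} with the same $\omega_1$,
and let $\bar a\in M$ be a system of pairs.
\begin{enumerate}
\item $\LL(\bar a)^M=\LL(\bar a)^N\cap M$, and compatibility is absolute between
$M$ and $N$.
\item If $\D\in M$ is predense in $\LL(\bar a)^M$, then it is predense in
$\LL(\bar a)^N$.
\end{enumerate}
Hence, if $G$ is $\LL(\bar a)^N$-generic over $N$, then $G\cap M$ is
$\LL(\bar a)^M$-generic over $M$.
\end{lemma}

\begin{proof}
The statements $X\in\F(\bar a)$ and $X\in\F(\bar a)^{+}$ only quantify over
$\Fn(J,2)$, $\omega$ and $\FIN$, so they are absolute. Together with the
description of compatibility given above, this proves item 1.

For item 2, let $D$ be the set of all $u$ such that $\stem(T)\subseteq u\in T$
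for some $T\in\D$. Lemma~\ref{rank} applies to $D$ in $M$, and we compute $\rk_D$
there. Given $S\in\LL(\bar a)^N$, choose $u\in S$ of least rank among the nodes
extending $\stem(S)$. If this rank were not zero, the set
$\{t\mid\rk_D(u\conc t)<\rk_D(u)\}$ would be positive in $M$, hence in $N$, and
it would intersect $\suc_S(u)$. So $u\in D$, and $S[u]$ is compatible with an
element of $\D$.
\end{proof}

\section{Preserving tail splitting families}\label{sec:preserving}

A tail splitting family handles countably many infinite sets at once. The next
definition asks that it handle certain collections of $\omega_1$ sets at once.

\begin{definition}
Let $\HH=\langle H_i\mid i\in\omega_1\rangle$ be a tail splitting family. A
system of pairs $\bar a$ is \emph{harmless for} $\HH$ if for every partial
function $f$ from $\FIN$ to $\omega$ there is $i^{*}\in\omega_1$ such that, for
every $i\geq i^{*}$, the set $H_i$ splits all the infinite sets of the form
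$f[R(\sigma,k)]$.
\end{definition}

The empty system is harmless for every tail splitting family, because in that
case there are only countably many sets $R(\sigma,k)$.

\begin{proposition}\label{successor}
If $\bar a$ is harmless for $\HH$, then $\HH$ is still tail splitting after
forcing with $\LL(\bar a)$.
\end{proposition}

\begin{proof}
Let $\dot I$ be a name for an infinite subset of $\omega$ and let $\dot n_m$ be a
name for $\min(\dot I\setminus m)$. We say that $u\in\Seq$ \emph{favors $l$ at
$m$} if no condition with stem $u$ forces $\dot n_m\neq l$. In this case
$l\geq m$, and every condition with stem $u$ has an extension forcing
$l\in\dot I$. Let $D_m$ be the set of nodes that favor some number at $m$, and
let $L_u$ be the set of numbers that $u$ favors at some $m$.

Conditions with the same stem are compatible, so the stem of a condition deciding
$\dot n_m$ is in $D_m$. By Lemma~\ref{rank}, the function $\rk_m=\rk_{D_m}$ is
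defined on all of $\Seq$. Whenever $\rk_m(u)=1$, the set
$Z_{u,m}=\{t\mid u\conc t\in D_m\}$ is positive. For $t\in Z_{u,m}$, let
$f_{u,m}(t)$ be the least number that $u\conc t$ favors at $m$.

No fiber of $f_{u,m}$ is positive. Indeed, given $l$, there is a condition $T$
with stem $u$ forcing $\dot n_m\neq l$, because $u\notin D_m$. For every
$t\in\suc_T(u)$, the condition $T[u\conc t]$ shows that $u\conc t$ does not favor
$l$ at $m$. Thus $f_{u,m}^{-1}(\{l\})$ is disjoint from $\suc_T(u)$.

There are only countably many sets $L_u$ and functions $f_{u,m}$. We can
therefore find $i^{*}$ such that, for $i\geq i^{*}$, the set $H_i$ splits every
infinite $L_u$ and every infinite $f_{u,m}[R(\sigma,k)]$. Fix $i\geq i^{*}$ and
let $H$ be either $H_i$ or $\omega\setminus H_i$. Given a condition $T$ with stem
$s$ and $m_0\in\omega$, we will find an extension of $T$ forcing that
$\dot I\cap H\nsubseteq m_0$. This will finish the proof.

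If $L_s$ is infinite, pick $l\in L_s\cap H$ with $l\geq m_0$ and extend $T$ to
force $l\in\dot I$.

Now assume that $L_s$ is finite, so that there is $m\geq m_0$ with $\rk_m(s)>0$.
Among the nodes of $T$ that extend $s$ and have non-zero rank, choose $u$ of
least rank. Then $\rk_m(u)=1$. Otherwise $\{t\mid\rk_m(u\conc t)=0\}$ is not
positive, so $\{t\mid0<\rk_m(u\conc t)<\rk_m(u)\}$ is positive and intersects
$\suc_T(u)$, against the choice of $u$.

Let $f=f_{u,m}$ and let $\sigma$ be such that $Z_{u,m}$ is dense below $\sigma$.
If $\tau\supseteq\sigma$ and $k\in\omega$, then $Z_{u,m}\cap R(\tau,k)$ is dense
below $\tau$, so it is not covered by finitely many fibers of $f$. Hence
$f[R(\tau,k)]$ is infinite, and so it intersects $H$. This shows that $f^{-1}(H)$
is dense below $\sigma$, and we can pick $t\in\suc_T(u)\cap f^{-1}(H)$. Then
$f(t)\in H\setminus m_0$, and $T[u\conc t]$ has an extension forcing
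$f(t)\in\dot I$.
\end{proof}

Limit stages cause no trouble. The argument is the usual one (compare \cite{BD}
and \cite{BGHR}).

\begin{lemma}\label{limit}
Let $\langle\PP_\alpha\mid\alpha\leq\delta\rangle$ be a finite support iteration
of ccc forcings, where $\delta$ is a limit ordinal. Let $\beta<\delta$ and let
$\dot H_i$, for $i\in\omega_1$, be $\PP_\beta$-names. If $\PP_\alpha$ forces that
$\langle\dot H_i\mid i\in\omega_1\rangle$ is tail splitting whenever
$\beta\leq\alpha<\delta$, then so does $\PP_\delta$.
\end{lemma}

\begin{proof}
If $\cf(\delta)>\omega$, every real appears at an earlier stage. So let
$\langle\delta_n\mid n\in\omega\rangle$ be increasing and cofinal in $\delta$
with $\delta_0\geq\beta$, and let $\dot I$ be a $\PP_\delta$-name for an infinite
set. Let $\dot I_n$ be a $\PP_{\delta_n}$-name for the set of all $l$ such that
$q\Vdash l\in\dot I$ for some $q\in\PP_\delta$ with $q\rest\delta_n$ in the
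generic filter. Each $\dot I_n$ is forced to contain $\dot I$, so it is forced to
be infinite. By the countable chain condition there is $i^{*}$ such that
$\dot H_i$ is forced to split $\dot I_n$ for all $i\geq i^{*}$ and $n\in\omega$.

Let $i\geq i^{*}$, $p\in\PP_\delta$ and $m\in\omega$, and choose $n$ with
$p\in\PP_{\delta_n}$. There are $l\geq m$, $q\in\PP_\delta$ and
$p'\in\PP_{\delta_n}$ below both $p$ and $q\rest\delta_n$ such that
$q\Vdash l\in\dot I$ and $p'\Vdash l\in\dot H_i$. Then
$p'\cup q\rest[\delta_n,\delta)$ extends $p$ and forces
$l\in\dot I\cap\dot H_i$. The same reasoning applies to the complement of
$\dot H_i$.
\end{proof}

\begin{center}
$\star\star\star$
\end{center}

\noindent Some hypothesis on $\bar a$ is needed in Proposition~\ref{successor}.
To see this, let $\HH$ be a centered tail splitting family of distinct sets, such
as a generic sequence of $\omega_1$ Cohen reals. Identify $\omega$ with
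$2\times2^{<\omega}$ and put $a_j^e=\{(e,\chi_j\rest n)\mid n\in\omega\}$, where
$\chi_j$ is the characteristic function of $H_j$. For $t\in\FIN$, let $f(t)$ be
the largest $l$ such that $w(l)=1$ for every $(e,w)\in t$, if there is such an
$l$. Each set $\{t\mid f(t)\geq m\}$ is dense below $\emptyset$, so
$\LL(\bar a)$ forces that $f[\{\dot C_n\mid n\in\omega\}]$ is infinite. By
Lemma~\ref{basic}, this set is almost contained in every $H_j$.

\section{Uniform iterations}\label{sec:uniform}

We now iterate the forcings $\LL(\bar a)$. We first show that such an iteration
can be restricted to suitable sets of coordinates (Subsection~\ref{sub:restr}).
We then use the restrictions to choose harmless systems
(Subsection~\ref{sub:unif}).

\subsection{Restrictions and isomorphisms}\label{sub:restr}

An iteration of length $\alpha$ will be given by sets $K_\xi\subseteq\xi$ and
sequences of names $\bar a_\xi$, for $\xi<\alpha$. We call $A\subseteq\alpha$
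\emph{closed} if $K_\xi\subseteq A$ for every $\xi\in A$. Every ordinal
$\beta\leq\alpha$ is closed, and so are unions and intersections of closed sets.

\begin{definition}\label{iteration}
We require that each $K_\xi$ is a closed set of size at most $\omega_1$, and that
$\bar a_\xi$ is a sequence of $\PP_{K_\xi}$-names that is forced to be a system
of pairs. For a closed set $A$, the forcing $\PP_A$ is defined recursively as
follows:
\begin{enumerate}
\item A condition is a finite function $p$ with $\dom(p)\subseteq A$ such that,
for $\xi\in\dom(p)$, $p(\xi)$ is a $\PP_{A\cap\xi}$-name and $\PP_{A\cap\xi}$
forces that $p(\xi)\in\LL(\bar a_\xi)$.
\item $q\leq p$ if $\dom(p)\subseteq\dom(q)$ and
$q\rest\xi\Vdash_{\PP_{A\cap\xi}}q(\xi)\subseteq p(\xi)$ for every
$\xi\in\dom(p)$.
\end{enumerate}
\end{definition}

In other words, $\PP_A$ is the finite support iteration along $A$ whose iterand
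at $\xi$ is $\LL(\bar a_\xi)$ as computed in the extension by $\PP_{A\cap\xi}$.
In particular, it is ccc. The first item of the next lemma is proved along with
the recursion, and it guarantees that the terms of $\bar a_\xi$ are
$\PP_{A\cap\xi}$-names when $\xi\in A$.

\begin{lemma}\label{restriction}
\begin{enumerate}
\item If $A\subseteq B$ are closed, then $\PP_A\lessdot\PP_B$.
\item Every $\PP_\alpha$-name for a subset of $H(\aleph_0)$ is a $\PP_A$-name for
some closed $A\subseteq\alpha$ of size at most $\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We prove $\PP_{A\cap\xi}\lessdot\PP_{B\cap\xi}$ by induction on $\xi$. The
step from $\xi$ to $\xi+1$ is immediate if $\xi\notin A$. If $\xi\in A$, we apply
Lemma~\ref{absolute} to the extensions by $\PP_{A\cap\xi}$ and $\PP_{B\cap\xi}$.
It shows that $\PP_{A\cap(\xi+1)}$ is a suborder of $\PP_{B\cap(\xi+1)}$, and
that every generic filter on the latter restricts to a generic filter on the
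former. So it is a complete suborder.

Let $\xi$ be a limit. Order and compatibility of two conditions are determined at
an earlier stage, so we only need to find reductions. Given
$p\in\PP_{B\cap\xi}$, choose $\zeta<\xi$ with $p\in\PP_{B\cap\zeta}$ and a
reduction $q\in\PP_{A\cap\zeta}$ of $p$. If $r\leq q$ in $\PP_{A\cap\xi}$, then
$r\rest\zeta$ and $p$ have a common extension $p'\in\PP_{B\cap\zeta}$, and
$p'\cup r\rest[\zeta,\xi)$ extends both $p$ and $r$.

2. Since names are countable, it suffices to show that each $p\in\PP_\alpha$
belongs to $\PP_A$ for some such $A$. We use induction on $\alpha$. For
$\xi\in\dom(p)$, the inductive hypothesis gives a closed $A_\xi\subseteq\xi$ of
size at most $\omega_1$ such that $p(\xi)$ is a $\PP_{A_\xi}$-name. The set
$A=\bigcup_{\xi\in\dom(p)}(A_\xi\cup K_\xi\cup\{\xi\})$ is closed, and
$p\in\PP_A$ by item 1 and Lemma~\ref{absolute}.
\end{proof}

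An increasing map $h$ from a closed set $A$ into the ordinals acts on the
conditions of $\PP_A$ and on $\PP_A$-names by recursion. We let
$\dom(h(p))=h[\dom(p)]$,
\[
h(p)(h(\xi))=h(p(\xi))\qquad\text{and}\qquad
h(\dot x)=\{(v,h(q))\mid(v,q)\in\dot x\}.
\]

\begin{definition}
Let $A$ and $B$ be closed sets.
\begin{enumerate}
\item An increasing bijection $h:A\longrightarrow B$ is an \emph{isomorphism} if,
for every $\xi\in A$, we have $h[K_\xi]=K_{h(\xi)}$ and $h$ maps $\bar a_\xi$ to
$\bar a_{h(\xi)}$ term by term.
\item We call $(A,\dot x^0,\dot x^1)$ a \emph{small triple} if $|A|\leq\omega_1$
and $\dot x^0,\dot x^1$ are $\PP_A$-names for subsets of $\omega$.
\item Two small triples $(A,\dot x^0,\dot x^1)$ and $(B,\dot y^0,\dot y^1)$ are
\emph{isomorphic} if there is an isomorphism $h:A\longrightarrow B$ with
$h(\dot x^e)=\dot y^e$ for $e\in2$.
\end{enumerate}
\end{definition}

The definition of $\PP_A$ only involves the order of $A$ and the sequences
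$\bar a_\xi$ for $\xi\in A$. So, by induction along $A$, an isomorphism
$h:A\longrightarrow B$ induces an isomorphism from $\PP_A$ onto $\PP_B$.

\begin{lemma}[\textsf{GCH}]\label{types}
There are at most $\omega_2$ isomorphism classes of small triples.
\end{lemma}

\begin{proof}
Given a small triple $(A,\dot x^0,\dot x^1)$, let $c$ be the increasing bijection
from $A$ onto its order type, which is less than $\omega_2$. The class of the
triple is determined by this order type, by $c(\dot x^0)$ and $c(\dot x^1)$, and
by the function $c(\xi)\mapsto(c[K_\xi],c(\bar a_\xi))$. The image of a name
under $c$ is built from ordinals below $\omega_2$ and elements of $H(\aleph_0)$
by repeatedly forming countable sets, and there are $\omega_2^{\omega}=\omega_2$
such objects. So there are at most $\omega_2^{\omega_1}=\omega_2$ possibilities
in total.
\end{proof}

\subsection{Uniform sequences}\label{sub:unif}

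\begin{definition}\label{uniform}
Let $\delta$ have cofinality $\omega_1$, and assume that the iteration has been
defined below $\delta$. We say that
$\langle(\beta_j,A_j,\dot a_j^0,\dot a_j^1)\mid j\in\omega_1\rangle$ is a
\emph{uniform sequence at} $\delta$ if the following hold:
\begin{enumerate}
\item $\langle\beta_j\mid j\in\omega_1\rangle$ is strictly increasing and cofinal
in $\delta$.
\item The $(A_j,\dot a_j^0,\dot a_j^1)$ are pairwise isomorphic small triples.
\item There is a set $A_{*}$ such that $A_j\cap\beta_j=A_{*}$ and
$A_j\subseteq\beta_{j+1}$ for every $j$.
\item $\PP_\delta$ forces that
$\langle\dot a_j^e\mid j\in\omega_1,\ e\in2\rangle$ is a system of pairs.
\end{enumerate}
An iteration is \emph{uniform} if each coordinate $\delta$ is of one of two
kinds. Either $K_\delta$ and $\bar a_\delta$ are empty, or there is a uniform
sequence at $\delta$ such that $K_\delta=\bigcup_{j}A_j$ and
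$\bar a_\delta=\langle\dot a_j^e\mid j\in\omega_1,\ e\in2\rangle$. In the second
case we call $\delta$ \emph{special}.
\end{definition}

Note that $A_{*}$ is an initial segment of every $A_j$, so the isomorphisms in
item 2 are the identity on $A_{*}$. The following is the key step of the proof:

\begin{proposition}\label{harmless}
Let $\delta$ be a special coordinate of a uniform iteration, let $\gamma<\delta$,
and let $\dot H_i$, for $i\in\omega_1$, be $\PP_\gamma$-names. If $\PP_\delta$
forces that $\langle\dot H_i\mid i\in\omega_1\rangle$ is tail splitting, then it
forces that $\bar a_\delta$ is harmless for this family.
\end{proposition}

\begin{proof}
We use the notation of Definition~\ref{uniform}. Let $\dot f$ be a
$\PP_\delta$-name for a partial function from $\FIN$ to $\omega$. Since $\dot f$
is countable, there is $j^{*}\in\omega_1$ such that, for $\beta=\beta_{j^{*}}$,
we have $\gamma\leq\beta$ and $\dot f$ is a $\PP_\beta$-name.

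For $\sigma\in\Fn(\omega_1,2)$, $k\in\omega$ and $i\in\omega_1$, let
$\varphi(\sigma,k,i)$ be the statement
\[
\text{``}\dot f[R(\sigma,k)]\text{ is either finite or split by }\dot H_i\text{''}.
\]
This is an absolute statement about the names $\dot f$, $\dot H_i$ and
$\dot a_j^e$, where $j\in\dom(\sigma)$ and $e\in2$. By the hypothesis and the
countable chain condition, there is a least $i(\sigma,k)\in\omega_1$ such that
$\PP_\delta$ forces $\varphi(\sigma,k,i)$ for every $i\geq i(\sigma,k)$. It is
enough to show that $i(\sigma,k)$ takes only countably many values.

Fix $\sigma$ and $k$, and let $j_0<\dots<j_{n-1}$ list
$\dom(\sigma)\setminus j^{*}$. Define
\[
\sigma'=(\sigma\rest j^{*})\cup\{(j^{*}+l,\sigma(j_l))\mid l<n\},
\]
and consider the closed sets
\[
B=\beta\cup\bigcup_{l<n}A_{j_l}\qquad\text{and}\qquad
B'=\beta\cup\bigcup_{l<n}A_{j^{*}+l}.
\]
Let $h_l:A_{j_l}\longrightarrow A_{j^{*}+l}$ be the isomorphism between the
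corresponding triples. For $j\geq j^{*}$ we have $A_j\cap\beta=A_{*}$ and
$A_j\setminus\beta\subseteq[\beta_j,\beta_{j+1})$. Since every $h_l$ is the
identity on $A_{*}$, it follows that
\[
h=\mathrm{id}_\beta\cup\bigcup_{l<n}h_l
\]
is an increasing bijection from $B$ onto $B'$. It is an isomorphism, because each
$\xi\in B$ belongs to one of the closed sets $\beta,A_{j_0},\dots,A_{j_{n-1}}$,
and the restriction of $h$ to each of them is an isomorphism.

The names $\dot f$ and $\dot H_i$, as well as $\dot a_j^e$ for $j<j^{*}$, are
$\PP_\beta$-names, so $h$ fixes them. Moreover,
$h(\dot a_{j_l}^e)=\dot a_{j^{*}+l}^e$. Hence $\PP_B$ forces
$\varphi(\sigma,k,i)$ if and only if $\PP_{B'}$ forces $\varphi(\sigma',k,i)$.
Both forcings are complete suborders of $\PP_\delta$, and therefore
$i(\sigma,k)=i(\sigma',k)$. As $\sigma'$ belongs to the countable set
$\Fn(j^{*}+\omega,2)$, we are done.
\end{proof}

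We write $\dot C^\delta$ for the fin sequence added at the coordinate $\delta$.
Putting everything together, we obtain:

\begin{corollary}\label{survive}
Let $\PP_\alpha$ be a uniform iteration and let $\delta<\alpha$ be special, with
$\bar a_\delta=\langle\dot a_j^e\mid j\in\omega_1,\ e\in2\rangle$. Then
$\PP_\alpha$ forces that
$\langle\pi_{\dot C^\delta}(\dot a_j^0)\mid j\in\omega_1\rangle$ is tail
splitting.
\end{corollary}

\begin{proof}
We show that $\PP_\xi$ forces this, by induction on $\xi$ with
$\delta<\xi\leq\alpha$. The case $\xi=\delta+1$ is Proposition~\ref{traces}, and
limit stages are covered by Lemma~\ref{limit}. Assume that the statement holds
for $\xi<\alpha$. Then $\PP_\xi$ forces that $\bar a_\xi$ is harmless for the
family, either because $\bar a_\xi$ is empty or by Proposition~\ref{harmless}. So
the statement holds for $\xi+1$ by Proposition~\ref{successor}.
\end{proof}

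\section{The main result}\label{sec:main}

For the bookkeeping we use a theorem of Gregory \cite{Gregory}: if
$2^{\mu}=\mu^{+}$ and $\mu^{\omega_1}=\mu$, then $\Diamond(E)$ holds for
$E=\{\delta<\mu^{+}\mid\cf(\delta)=\omega_1\}$. This means that there is a
sequence $\langle W_\delta\mid\delta\in E\rangle$ such that, for every
$W\subseteq\mu^{+}$, the set $\{\delta\in E\mid W\cap\delta=W_\delta\}$ is
stationary.

\begin{theorem}\label{main}
Assume \textsf{GCH}, and let $\lambda=\mu^{+}$ where $\mu$ is a cardinal with
$\cf(\mu)>\omega_1$ (for example, $\lambda=\omega_3$). There is a ccc extension
in which the following hold:
\begin{enumerate}
\item $\sss=\omega_1$ and $\add(\M)=\cc=\lambda$.
\item For every \textsf{AD} family $\A$ of size $\cc$ there are a fin sequence
$C$ and $a_j^0,a_j^1\in\A$, for $j\in\omega_1$, such that
$\langle\pi_C(a_j^0)\mid j\in\omega_1\rangle$ is tail splitting and
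$\pi_C(a_j^1)=^{*}\omega\setminus\pi_C(a_j^0)$ for every $j$.
\item No \textsf{AD} family of size $\cc$ is fin-intersecting. In particular,
there are no fin-intersecting \textsf{MAD} families.
\end{enumerate}
\end{theorem}

\begin{proof}
By \textsf{GCH} we have $\mu^{\omega_1}=\mu$ and $|H(\lambda)|=\lambda$. Fix a
$\Diamond(E)$-sequence $\langle W_\delta\mid\delta\in E\rangle$ and a bijection
$g:H(\lambda)\longrightarrow\lambda$. We define a uniform iteration of length
$\lambda$ by recursion. Suppose that $\delta\in E$ and that there is a uniform
sequence at $\delta$ all of whose terms are mapped into $W_\delta$ by $g$. Then
we choose one such sequence and use it to make $\delta$ special. In every other
case, $K_\delta$ and $\bar a_\delta$ are empty. Let $G$ be
$\PP_\lambda$-generic.

The forcing $\PP_\lambda$ is ccc and has size $\lambda=\lambda^{\omega}$, so
$\cc\leq\lambda$ in $V[G]$. Every set of fewer than $\lambda$ reals is contained
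in an intermediate model. Each iterand adds a dominating real, and Cohen reals
are added at limit stages of countable cofinality because supports are finite.
Hence $\bb=\cov(\M)=\lambda$, which gives $\add(\M)=\cc=\lambda$.

We now prove item 2. Let $\A\in V[G]$ be an \textsf{AD} family of size $\lambda$.
Since $\PP_\lambda$ forces that such families exist, we can choose names
$\dot b_\eta^e$, for $\eta<\lambda$ and $e\in2$, whose values under $G$ belong to
$\A$, and such that the trivial condition forces that they are infinite and that
$\dot b_\eta^e\cap\dot b_{\eta'}^{e'}$ is finite whenever
$(\eta,e)\neq(\eta',e')$. We work in $V$. By Lemma~\ref{restriction} there are
closed sets $B_\eta$ such that each $(B_\eta,\dot b_\eta^0,\dot b_\eta^1)$ is a
small triple.

If $\cf(\eta)=\omega_2$, then $B_\eta\cap\eta$ is bounded in $\eta$. By Fodor's
lemma, a single bound works for stationarily many $\eta$. This bound has at most
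$\mu^{\omega_1}=\mu$ subsets of size at most $\omega_1$, and by Lemma~\ref{types}
there are at most $\omega_2\leq\mu$ isomorphism classes of small triples. After
thinning out and intersecting with a club, we obtain an unbounded
$S\subseteq\lambda$ and a set $A_{*}$ with the following properties:
\begin{enumerate}
\item[(a)] $B_\eta\cap\eta=A_{*}$ for every $\eta\in S$.
\item[(b)] The triples $(B_\eta,\dot b_\eta^0,\dot b_\eta^1)$ with $\eta\in S$
are pairwise isomorphic.
\item[(c)] If $\eta<\eta'$ are in $S$, then $B_\eta\subseteq\eta'$.
\end{enumerate}
Let $x_\eta=(\eta,B_\eta,\dot b_\eta^0,\dot b_\eta^1)$ and
$W=\{g(x_\eta)\mid\eta\in S\}$. There are club many $\delta$ such that
$S\cap\delta$ is cofinal in $\delta$ and $g(x_\eta)<\delta$ for all
$\eta\in S\cap\delta$. Choose such a $\delta\in E$ with $W\cap\delta=W_\delta$.

If $\langle\eta_j\mid j\in\omega_1\rangle$ is a strictly increasing sequence in
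$S$ that is cofinal in $\delta$, then $\langle x_{\eta_j}\mid j\in\omega_1\rangle$
is a uniform sequence at $\delta$, and $g$ maps its terms into $W_\delta$. So
$\delta$ is special. The uniform sequence that we actually chose at $\delta$ may
be a different one, but each of its terms is some $x_\eta$, since
$W_\delta\subseteq W$. Therefore the values $a_j^e$ of the names in
$\bar a_\delta$ belong to $\A$. By Lemma~\ref{basic} and
Corollary~\ref{survive}, these sets and the fin sequence $C^\delta$ are as
required.

Since there are \textsf{AD} families of size $\cc$, item 2 provides a splitting
family of size $\omega_1$, which completes the proof of item 1. Finally, item 3
follows from item 2 and Lemma~\ref{obstruction}, because every \textsf{MAD}
family has size at least $\bb=\cc$.
\end{proof}

Fin-intersecting \textsf{MAD} families exist under $\mathfrak{p}=\cc$ by
\cite{CRfin}, so we get:

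\begin{corollary}
The existence of a fin-intersecting \textsf{MAD} family is independent of
\textsf{ZFC}, and even of $\mathsf{ZFC}+\add(\M)=\cc$.
\end{corollary}

We also get the following information about hyperspaces:

\begin{corollary}
It is consistent that there are pseudocompact \textsf{MAD} families, while for
every \textsf{MAD} family $\A$ the space $\exp(\Psi(\A))$ has a sequence of
isolated points with no convergent subsequence.
\end{corollary}

\begin{proof}
We work in the model of Theorem~\ref{main}. Since $\bb=\cc$, there are
pseudocompact \textsf{MAD} families by \cite{RY}. Given a \textsf{MAD} family
$\A$, take $C$ and $a_j^0$ as in item 2. Each $C_n$ is an isolated point of
$\exp(\Psi(\A))$. For $a\in\A$, the set $\{a\}\cup a$ is clopen in $\Psi(\A)$, so
the closed sets that intersect it form a clopen subset of the hyperspace. Hence,
if $\langle C_n\mid n\in I\rangle$ were convergent, no $\pi_C(a_j^0)$ could split
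$I$.
\end{proof}

The sets $K_\delta$ have size $\omega_1$, and so the counting in
Lemma~\ref{types} is only useful for iterations of length at least $\omega_3$.
This leaves the following open:

\begin{question}
Is it consistent that $\cc=\omega_2$ and there are no fin-intersecting
\textsf{MAD} families?
\end{question}

\end{document}
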